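\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\say}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{.88\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title{Abelian groups with prescribed iterated duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dual groups, subgroups of $\Z^\omega$, categories with
duality, realization theorems.}

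\begin{abstract}
Every countable preadditive category with a duality, whose morphism
groups are free, is realized by abelian groups, modulo homomorphisms of
finite rank, in such a way that the duality becomes
$G\mapsto G^*=\Hom(G,\Z)$.
The duality need not be involutive. If it is faithful, the groups are
subgroups of $\Z^\omega$. The proof uses no axioms beyond ZFC.

It follows that for every self-map $s$ of a countable set there are
pairwise nonisomorphic groups $G_v\subseteq\Z^\omega$ with
$G_v^*\cong G_{s(v)}$.
These include the chains of dual groups asked for by Eklof and Mekler,
which Ohta obtained under an additional set-theoretic hypothesis.
It also follows that a direct summand of a dual group need not be a
dual group, and that for every $n$ some $n$-th dual is not an
$(n+1)$-st dual.
\end{abstract}
\maketitle

\section*{Introduction.}

For an abelian group $G$, write $G^*$ for $\Hom(G,\Z)$, and $G^{*n}$ for
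the result of dualizing $n$ times.
Specker \cite{Specker} showed that the dual of $\Z^\omega$ is free of
countable rank.
Blass, Irwin and Schlitt \cite{BIS} studied the subgroups of $\Z^\omega$
that share this property, and Bergman \cite{Bergman}, answering a
question of theirs, found a subgroup whose dual is free of continuum
rank.
Behind such results lies a broader problem. To what extent can the
groups $G,\,G^*,\,G^{**},\dots$, and the homomorphisms among them, be
prescribed?

There is a formal constraint: homomorphisms $H\to G^*$ correspond
naturally to homomorphisms $G\to H^*$.
This implies, for instance, that $G^*$ is a direct summand of $G^{***}$.
A preadditive category $\C$ with a contravariant functor $D$ subject to
this constraint is called a \emph{category with duality}.
For subgroups of $\Z^\omega$ there are two further constraints:
dualization is faithful, and countable groups of homomorphisms are free.

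We shall prove that, for countable configurations and modulo
homomorphisms of finite rank, there are no others.
Write $\Fin(G,H)$ for the group of homomorphisms $G\to H$ whose images
have finite rank.
Theorem~\ref{T.main} gives, for every countable category with duality
satisfying the two further constraints, an additive functor $F$ to
subgroups of $\Z^\omega$ such that
\[
F(X)^*\ \cong\ F(DX),\qquad
\Hom(F(X),F(Y))\ =\ \C(X,Y)\oplus\Fin(F(X),F(Y)).
\]
The first isomorphism is natural and has no error term, so it
determines all the iterated duals of $F(X)$.

Here are two consequences.
First, every countable pattern of iterated duals occurs: given a map $s$
from a countable set to itself, there are pairwise nonisomorphic groups
$G_v\subseteq\Z^\omega$ with $G_v^*\cong G_{s(v)}$
(Corollary~\ref{C.patterns}).
Eklof and Mekler \cite{EM} asked for groups $G_n$ $(n\in\Z)$ with
$G_n^*\cong G_{n+1}$ and $G_n\not\cong G_{n+2}$ for all $n$.
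Ohta \cite{Ohta} constructed these assuming that each $\omega_i$
$(1<i<\omega)$ has a nonreflecting stationary subset consisting of
ordinals of cofinality $\omega$; in ZFC he obtained the nonisomorphisms
for $n<0$.
The case $s(n)=n+1$ answers the question in ZFC.

Second, there is a group $G\subseteq\Z^\omega$ with $G^*\cong G\oplus G$
such that $G^k$ is an $n$-th dual if and only if $2^n$ divides $k$
(Corollary~\ref{C.hierarchy}).
So the class of dual groups is not closed under direct summands, and the
classes of $n$-th duals decrease strictly.
We know of no earlier proof of either fact.

The theorem is in the tradition of Corner's realization of rings as
endomorphism rings \cite{Corner}.
Realizations modulo maps of finite rank go back to Corner and to Dugas
and G\"obel \cite{DG}; see \cite{BG} for a subgroup of $\Z^\omega$ with
few endomorphisms and an uncountable dual.
The closest earlier work is that of G\"obel and Shelah, who controlled
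the dual as well.
Assuming the continuum hypothesis, they obtained reflexive groups with
$\End(G)=R\oplus\Fin(G,G)$ for countable rings $R$ with free additive
group \cite{GS.CH}.
Assuming Martin's axiom, they obtained such groups for $R=\Z$ as pure
subgroups of $\Z^\omega$ \cite{GS.MA}.
Our construction needs neither hypothesis and is not confined to
reflexive groups. (We make no claim of purity.)

The idea is explained in \S\ref{S.idea}.
After preliminaries in \S\S\ref{S.forms}--\ref{S.forests}, the functor
is constructed in \S\ref{S.F}, and the theorem is proved in
\S\ref{S.main}.
The applications are in \S\ref{S.examples}, and \S\ref{S.further} raises
two questions.

\section{Where the natural construction stalls.}\label{S.idea}

This section is motivation only.
Suppose we merely want two groups, each the dual of the other, and start
with countable free groups $G$ and $H$ paired into $\Z$.
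If $\varphi\in G^*$ is not given by a rational multiple of an element of
$H$, we can find $u_n\in G$ with $\varphi(u_n)\neq0$ such that each
element of $H$ annihilates almost all $u_n$.
A suitable $2$-adic sum $\sum q_nu_n$ then pairs integrally with $H$,
while the value that $\varphi$ would have to take on it is not an
integer.
By adjoining this sum and its tails we get rid of $\varphi$.
Steps of this kind are used in \cite{GS.CH,GS.MA}.
But there are continuum many maps $\varphi$ to consider, and once $H$
has become uncountable there is no evident reason for the $u_n$ to
exist.

We shall use just $\omega_1$ steps, but adjoin continuum many sums at a
time, without reference to any particular $\varphi$.
To keep the resulting groups manageable, we add to each term $u$ a basis
element $z$, called a \emph{tag}.
The sums then run along the branches of a tree, and for groups built on
trees the required sequences can be written down.

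The price is that $\varphi$ might escape by having
$\varphi(z)=-\varphi(u)$.
We prevent this by letting different steps share tags, some using $z+u$
and others $z$ alone.
The Baire category theorem will force $\varphi$ to vanish on many terms
at each step, and Fodor's lemma will provide two steps whose demands are
incompatible unless $\varphi(u)=0$.
The comparison of two indices that share finite data is modelled on ZFC
constructions of $\aleph_1$-free groups of cardinality $\aleph_1$ with
trivial dual, such as Eda's \cite{Eda}.
The use of a whole space of choices in place of a prediction principle
is akin to the treatment of Whitehead's problem in condensed mathematics
by Clausen and Scholze; see \cite{BLS}.

\section{Dualities and forms.}\label{S.forms}

\begin{definition}\label{D.duality}
A \emph{category with duality} is a preadditive category $\C$, together
with a contravariant additive functor $D:\C\to\C$ and, for each pair of
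objects $X,Y$, an additive map $f\mapsto f^\top$ from $\C(Y,DX)$ to
$\C(X,DY)$, such that
\[
f^{\top\top}=f,\qquad (D(g)\,f\,h)^\top=D(h)\,f^\top g
\qquad(g:X'\to X,\ h:Y'\to Y).
\]
We write $\sigma_X$ for $(1_{DX})^\top:X\to DDX$.
\end{definition}

Abelian groups, with $DG=G^*$, form an example, in which $\sigma_G$ is
the evaluation map.
We do not assume $\sigma_X$ invertible.
Note that
\begin{equation}\label{d.sigma}
\sigma_Y\,g=(Dg)^\top\qquad(g:X\to Y).
\end{equation}

Until Theorem~\ref{T.main}, fix a category with duality $\C$ having
countably many objects and morphisms, such that every $\C(X,Y)$ is a
free abelian group.
Fix a basis of each $\C(X,Y)$, and call its members \emph{basic}
morphisms.

A \emph{module} is a covariant additive functor $M$ from $\C$ to abelian
groups; we write $gx$ for $M(g)(x)$.
It is \emph{free} on generators $e\in M(X_e)$ if
$M(Y)=\bigoplus_e\C(X_e,Y)\,e$, with each summand a copy of $\C(X_e,Y)$,
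for every $Y$.
We call $X_e$ the \emph{type} of $e$.

A \emph{form} on $M$ is a family of biadditive maps
$\la\ ,\ \ra:M(X)\times M(DX)\to\Z$ satisfying
\begin{equation}\label{d.form}
\la x,fy\ra=\la y,f^\top x\ra\qquad
(x\in M(X),\ y\in M(Y),\ f:Y\to DX).
\end{equation}
Taking first $f=1_{DX}$, and then $f=Dg$, we get the identities
\begin{equation}\label{d.natural}
\la x,y\ra=\la y,\sigma_Xx\ra,\qquad\qquad
\la gx,y\ra=\la x,(Dg)y\ra.
\end{equation}
We shall also use forms with values in the ring $\Z_2$ of $2$-adic
integers.
A \emph{skew form} is defined by putting a minus sign on the right side
of~\eqref{d.form}.

\begin{lemma}\label{L.extend}
Let $M$ be a module with a form, let $E$ be a free module, and for each
generator $e$ of $E$ let $\rho_e:M(DX_e)\to\Z$ be a homomorphism.
Then the form extends to a form on $M\oplus E$ which vanishes on
$E\times E$ and satisfies $\la e,y\ra=\rho_e(y)$ for $y\in M(DX_e)$.
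The same holds for skew forms.
\end{lemma}

\begin{proof}
For $x\in M(X)$, $y\in M(DX)$, $g:X_e\to X$ and $h:X_e\to DX$, put
\begin{equation}\label{d.extend}
\la ge,y\ra=\rho_e((Dg)y),\qquad \la x,he\ra=\rho_e(h^\top x).
\end{equation}
When $x=ge$ and $y\in M(Y)$, both sides of~\eqref{d.form} equal
$\rho_e(D(g)fy)$.
The opposite case follows from $f^{\top\top}=f$.
For skew forms, change the sign in the second formula
of~\eqref{d.extend}.
\end{proof}

As a first application, we can fix
\say{d.A}{a free module $A$ on countably many generators, with at least
one of each type, and a skew form $[\ ,\ ]$ on $A$, such that
$[A(X),b]\neq0$ for all $X$ and all nonzero $b\in A(DX)$.}
Indeed, start with one generator of each type and the zero form.
For each $X$, and each nonzero $b$ of the group so far attached to $DX$,
adjoin a generator $e$ of type $X$ with $\rho_e(b)\ne0$.
Repeat this $\omega$ times.

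\section{Groups built on forests.}\label{S.forests}

A \emph{forest} will mean a countable partially ordered set $I$ in which
the predecessors of each element form a finite chain, together with
positive integer \emph{weights} $q_i$ $(i\in I)$ such that
$2q_i\mid q_j$ whenever $i<j$.
A \emph{branch} is an infinite maximal chain.
Branches are closed downward, and distinct branches have finite
intersection.

Identify each $i\in I$ with the corresponding unit vector of $\Z^I$.
Given a set $\B$ of branches, let $H=H(I,\B)$ be the subgroup of $\Z^I$
generated by $I$ and the elements
\[
x_{C,i}=\sum_{j\in C,\ j\geq i}(q_j/q_i)\,j\qquad(i\in C\in\B).
\]
For any torsion-free group $K$ we write $\Q K$ for $\Q\otimes K$.
The space $\Q H$ is spanned by $I$ and the elements
$x_C=\sum_{j\in C}q_j\,j\in H$.
We have
\begin{equation}\label{d.pure}
\Q H\cap\Z^I=H.
\end{equation}
To see this, let $y$ belong to the left side. For each of the finitely
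many branches $C$ occurring in $y$, subtract $y(i)\,x_{C,i}$, where $i$
is far out on $C$. What remains is an integer vector of finite support.

Call a function $\phi:I\to\Z$ \emph{tame} if its support meets every
member of $\B$ in a finite set.
Such a function defines a homomorphism on $H$, namely
$\phi(y)=\sum_i\phi(i)\,y(i)$.
A sequence $(\phi_n)$ of tame functions is \emph{null} if for each
$y\in H$ we have $\phi_n(y)=0$ for almost all $n$.
It suffices to check this when $y$ is a member of $I$ or one of the
$x_C$.

The next lemma is an analog of the fact that a weak$^*$ sequentially
continuous functional on the dual of a separable Banach space is an
evaluation.

\begin{lemma}\label{L.forest}
Let $J\subseteq I$ be disjoint from every member of $\B$.
Let $u\mapsto\tilde u$ be a homomorphism from an abelian group $U$ to
the group of tame functions, such that
\say{d.approx}{for every $\phi:I\to\Z$ of finite support and every
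finite $K\subseteq J$, there is $u\in U$ with $\tilde u-\phi$ supported
in $J-K$.}
Let $\psi$ be a homomorphism from $U$ to a $\Q$-vector space $V$, such
that $\psi(u_n)=0$ for almost all $n$ whenever $(\tilde u_n)$ is null.
Then there are $y_1,\dots,y_l\in H$ and $c_1,\dots,c_l\in V$ such that
\[
\psi(u)=\tilde u(y_1)\,c_1+\dots+\tilde u(y_l)\,c_l\qquad(u\in U).
\]
\end{lemma}

\begin{proof}
Write $I$ as the union of an increasing sequence of finite sets $I_n$,
and let $\Theta_n$ be the group of functions supported in $J-I_n$.
Each element of $H$ has only finitely many nonzero coordinates in $J$,
so every sequence $\theta_n\in\Theta_n$ is null.
Hence there is an $m$ such that $\tilde u\in\Theta_m$ implies
$\psi(u)=0$.
We may therefore define a homomorphism $\psi'$ on $\tilde U+\Theta_m$ by
$\psi'(\tilde u+\theta)=\psi(u)$.

The group $\Gamma=\bigcap_n(\tilde U+\Theta_n)$ consists of tame
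functions. It contains $\tilde U$ and, by~\eqref{d.approx}, all
functions of finite support.
If $(\phi_n)$ is a null sequence in $\Gamma$, and we write
$\phi_n=\tilde u_n+\theta_n$ with $\theta_n\in\Theta_n$, then
$(\tilde u_n)$ is null. Thus
\say{d.null}{$\psi'$ annihilates almost all terms of every null sequence
in $\Gamma$.}

Let $1_i$ be the characteristic function of $\{i\}$, let
$b_i=\psi'(1_i)$, and let $Z=\{i\mid b_i\neq0\}$.
By~\eqref{d.null}, every infinite subset of $Z$ has infinite
intersection with some member of $\B$.
In particular $Z$ has no infinite antichain, and so is a finite union of
chains.
(Otherwise we could choose $i_0<i_1<\cdots$ in $Z$, each an immediate
successor in $Z$ of the one before, so that the part of $Z$ above $i_n$
is never a finite union of chains.
Infinitely many $i_n$ would have a second immediate successor in $Z$,
and these successors would give an infinite antichain.)
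An infinite chain in $Z$ has infinite intersection with a member of
$\B$, and hence lies in it.
So $Z$ is covered by a finite set and finitely many members of $\B$.

Let $C=\{i_0<i_1<\cdots\}$ be one of these branches.
The functions $q_{i_n}1_{i_{n+1}}-q_{i_{n+1}}1_{i_n}$ all annihilate
$x_C$, and their supports eventually avoid any other given branch.
So they form a null sequence, and by~\eqref{d.null}, $b_i/q_i$ has an
eventually constant value $b_C$ along $C$.
Consequently $b_i=\sum_Cx_C(i)\,b_C$ for all but finitely many $i\in I$.
Taking for the $y_k$ these finitely many $x_C$ and the exceptional
elements $i$, we get an identity
\[
\psi'(\phi)=\phi(y_1)\,c_1+\dots+\phi(y_l)\,c_l,
\]
valid for all $\phi$ of finite support.

Finally, let $\phi\in\Gamma$, and let $\phi_n$ agree with $\phi$ on
$I_n$ and vanish elsewhere.
Since $\phi$ is tame, $(\phi-\phi_n)$ is null.
So for large $n$, each side of our identity has the same value at $\phi$
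as at $\phi_n$. Hence the identity holds at $\phi$.
\end{proof}

\section{Building the functor $F$.}\label{S.F}

We shall describe a free module $S$, a form on it, and a module $F$
lying between $S$ and its $2$-adic completion $\widehat S$.

We first make some choices.
A \emph{kind} is a pair $(X,\eps)$, where $X$ is an object of $\C$ and
$\eps\in\{+,-\}$ is a \emph{sign}.
Let $T$ be the set of nonempty finite sequences of elements of
$\omega\times\omega$, and write $|t|$ for the length of $t\in T$.
The letters $\gamma$ and $\delta$ will denote countable limit ordinals.
Assign to each $\delta$ the following.
\begin{itemize}
\item A kind, in such a way that each kind is assigned to a stationary
subset of $\omega_1$.
\item A sequence $\delta_1<\delta_2<\cdots$ of successor ordinals with
supremum $\delta$. We write $\delta|n$ for $(\delta_1,\dots,\delta_n)$.
\item An infinite set $P_\delta$ of odd primes, with
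$P_\gamma\cap P_\delta$ finite for $\gamma\neq\delta$, and a bijection
$t\mapsto p^\delta_t$ from $T$ to $P_\delta$.
\end{itemize}
Let $q^\delta_t$ be the product of the numbers $2^pp$, where
$p=p^\delta_s$ and $s$ ranges over the nonempty initial segments of $t$,
including $t$ itself.

The module $S$ is free on the following generators. Each has a type, a
sign, and a \emph{stage} $\alpha<\omega_1$.
\begin{itemize}
\item At stage $0$ there are $\aleph_0$ generators of each type and
sign, called \emph{anchors}.
There are also the generators of copies $A^{(n)}$ $(n\geq0)$ of the
module $A$ of~\eqref{d.A}. Those of $A^{(n)}$ have sign $+$ for $n$
even and $-$ for $n$ odd.
We write $a^{(n)}$ for the copy in $A^{(n)}$ of an element $a$ of $A$.
\item At a successor stage $\alpha$ there are \emph{tags}
$z(X,\eps,\lambda,t)$, of type $X$ and sign $\eps$.
Here $(X,\eps)$ is any kind, $t\in T$, and $\lambda$ is any strictly
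increasing sequence of $|t|$ successor ordinals ending in $\alpha$.
\item At a limit stage $\delta$ of kind $(X,\eps)$ there are $\aleph_0$
generators of type $X$ and sign $\eps$, called \emph{probes}.
\end{itemize}
Each stage has countably many generators.
Let $S_\alpha$ be the submodule generated by those of stages $<\alpha$,
and let $S=S^+\oplus S^-$ be the decomposition by signs.

(Elements of the same sign will be orthogonal, which lets us adjoin many
sums at once. The modules $A^{(n)}$ will keep $F$ from splitting
according to signs. The probes will supply
condition~\eqref{d.approx}, and the anchors will give the embeddings in
$\Z^\omega$.)

For $\delta$ of kind $(X,\eps)$, let $U_\delta=S^\eps_{\delta+1}(X)$,
and list its elements as $u^\delta_m$ $(m\in\omega)$.
For $t\in T$ of length $n$, with last entry $(m,k)$, put
$z^\delta_t=z(X,\eps,\delta|n,t)$ and
\begin{equation}\label{d.w}
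w^\delta_t=
\begin{cases}
z^\delta_t+u^\delta_m&\text{if $k\in P_\delta$ and $u^\delta_m$ involves
no tag of stage $\geq\delta_n$,}\\
z^\delta_t&\text{otherwise.}
\end{cases}
\end{equation}

By a \emph{ray} we mean one of the following sequences $(w_n,q_n)_n$ of
\emph{terms} $w_n$ and \emph{weights} $q_n$.
The rays of stage $0$ are the sequences $(a^{(n)},\,2^{n^2})_{n\geq0}$,
for $a$ a generator of $A$.
The rays of stage $\delta$ are the sequences
$(w^\delta_{\eta|n},\,q^\delta_{\eta|n})_{n\geq1}$, for
$\eta\in(\omega\times\omega)^\omega$.
The terms of a ray $r$ all lie in one group $S(X_r)$.
The \emph{sum} and the \emph{tails} of $r$ are the elements
\[
x_r=\sum_nq_nw_n\qquad\text{and}\qquad\sum_{m\geq n}(q_m/q_n)\,w_m
\]
of $\widehat S(X_r)$.

We shall \emph{admit} all the rays of stage $0$, and some of the others,
to be specified below.
Let $F_\alpha\subseteq\widehat S_\alpha$ be the submodule generated by
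$S_\alpha$ and the tails of the admitted rays of stages $<\alpha$, and
let
\[
F=\bigcup_{\alpha<\omega_1}F_\alpha.
\]

Whichever rays are admitted, the groups $F_\alpha(Y)$ are of the sort
studied in \S\ref{S.forests}.
To see this, define a \emph{cutoff} on $\alpha$ to be a function $N$
from the limit ordinals $\gamma<\alpha$ to the positive integers, such
that the sets $\{\gamma_n\mid n\geq N(\gamma)\}$ are pairwise disjoint.
For each pair $\beta<\alpha<\omega_1$, fix a function $N_{\beta\alpha}$
on the limit ordinals strictly between $\beta$ and $\alpha$, for which
these sets are pairwise disjoint and lie above $\beta$.
This is possible because only countably many sequences $(\gamma_n)$ are
involved, and any two have only finitely many terms in common.
For an increasing sequence $\lambda=(\beta_1,\dots,\beta_n)$ of
successor ordinals, and for a limit ordinal $\delta$, put
\[
N_\lambda=N_{0\beta_1}\cup N_{\beta_1\beta_2}\cup\dots\cup
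N_{\beta_{n-1}\beta_n},\qquad N_\delta=\bigcup_nN_{\delta|n}.
\]
These are cutoffs on $\beta_n$ and on $\delta$, respectively.

Given a cutoff $N$ on $\alpha\geq1$, form a set $B_N$ from the
generators of $S_\alpha$ by replacing $z^\gamma_t$ with $w^\gamma_t$
whenever $\gamma<\alpha$ and $|t|\geq N(\gamma)$.
No tag is replaced twice, and our choices give
\begin{equation}\label{d.cohere}
B_{N_{\delta|1}}\subseteq B_{N_{\delta|2}}\subseteq\dots\subseteq
B_{N_\delta}.
\end{equation}
Let $I_N(Y)$ consist of the elements $gb\in S_\alpha(Y)$ with $b\in B_N$
and $g$ basic.
Let $J(Y)\subseteq I_N(Y)$ consist of those for which $b$ is an anchor.
This set does not depend on $N$; fix an enumeration of it.

\begin{lemma}\label{L.coordinates}
The module $S_\alpha$ is free on $B_N$.
For each $Y$, the basis $I=I_N(Y)$ of $S_\alpha(Y)$ is a forest in such
a way that taking coordinates identifies $F_\alpha(Y)$ with a group
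$H(I,\B)$, where no member of $\B$ meets $J(Y)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the endomorphism of $S_\alpha$ that sends each replaced tag
$z^\gamma_t$ to $w^\gamma_t-z^\gamma_t$, and all other generators
to~$0$.
By~\eqref{d.w}, the tags occurring in $\nu(z)$ have smaller stage than
$z$. So by induction on stages, each generator is annihilated by a power
of $\nu$.
Hence $1+\nu$ is an automorphism, which gives the first assertion.

Order $I$ by putting $gw^\gamma_s<gw^\gamma_t$ when $|s|\geq N(\gamma)$
and $t$ properly extends $s$, and $ga^{(m)}<ga^{(n)}$ when $m<n$, with
no other relations.
Give these elements $gw^\gamma_t$ and $ga^{(n)}$ the weights
$q^\gamma_t$ and $2^{n^2}$, and all other elements weight~$1$.
An admitted ray $r$ of stage $<\alpha$ and a basic morphism $X_r\to Y$
determine a branch. Let $\B$ be the set of these branches.
The elements $x_{C,i}$ are the images under basic morphisms of the
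sufficiently late tails of the admitted rays, and modulo $S_\alpha$ each
tail is a multiple of any later one. This gives the second assertion.
\end{proof}

Each member of $I$ lies in $S^+(Y)$ or $S^-(Y)$, so $I$ is the disjoint
union of two forests $I^+$ and $I^-$.
A branch in $\B$ either lies in one of them or alternates between the
two. Hence
\say{d.project}{the projection of $F_\alpha(Y)$ to $\Z^{I^\pm}$ is
$H(I^\pm,\B^\pm)$, where $\B^\pm$ consists of the nonempty sets
$C\cap I^\pm$ $(C\in\B)$.}

We now define the form on $S$, and decide which rays to admit, by
recursion on the stage.
A form on $S_\alpha$ will always be extended by continuity to a
$\Z_2$-valued form on $\widehat S_\alpha$.

On $S_1$, let the submodule generated by the anchors be orthogonal to
everything, let
\[
\la a^{(2n)},b^{(2n+1)}\ra=[a,b],\qquad
\la a^{(2n+1)},b^{(2n)}\ra=-[a,b],
\]
and let all other pairs $A^{(m)},A^{(n)}$ be orthogonal.
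Since $[\ ,\ ]$ is skew, this is a form.
For $a\in A(X)$, let $a^+$ and $a^-$ be the sums of the elements
$2^{n^2}a^{(n)}$ over even and over odd $n$, respectively.
Then $a^++a^-\in F_1(X)$, and
\begin{equation}\label{d.xi}
\la a^+,b^-\ra=\xi\,[a,b]=-\la a^-,b^+\ra,\qquad\text{where}\quad
\xi=\sum_n2^{(2n)^2+(2n+1)^2}.
\end{equation}
The $2$-adic integer $\xi$ is irrational, because its binary expansion
is not eventually periodic.

Next let $\alpha\geq1$, and suppose that $F_\alpha$ and the form on
$S_\alpha$ have been defined.
Let $e$ be a generator of stage $\alpha$, type $X$ and sign $\eps$.
Put $I_e=I^{-\eps}_N(DX)$, where $N=N_\lambda$ if $e$ is a tag
$z(X,\eps,\lambda,t)$, and $N=N_\alpha$ if $e$ is a probe.
We attach to $e$ a function $\phi_e:I_e\to\Z$ of finite support and a
finite set $K_e\subseteq J(DX)$, as follows.
\say{d.data}{For a tag, $\phi_e=0$, and $K_e$ consists of the first
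$|t|$ members of $J(DX)$. As $e$ runs over the probes of stage $\alpha$,
the pair $(\phi_e,K_e)$ takes every possible value.}
In a moment we shall choose functions $\theta_e$ supported in
$(I_e\cap J(DX))-K_e$.
The function $\phi_e+\theta_e$, extended by zero to $I_N(DX)$, is tame,
so it defines a homomorphism $\rho_e:F_\alpha(DX)\to\Z$.
We extend the form to $S_{\alpha+1}$ by applying Lemma~\ref{L.extend}
to the restrictions of these homomorphisms.
By continuity, $\la e,y\ra=\rho_e(y)$ for all $y\in F_\alpha(DX)$.

The $\theta_e$ are chosen so that, for each object $Y$,
\say{d.odd}{if $y\in S_{\alpha+1}(DY)$ does not lie in
$S_\alpha(DY)+2S_{\alpha+1}(DY)$, then $\la v,y\ra$ is odd for some
anchor $v$ of type $Y$.}
There are countably many pairs $(Y,y)$ to consider, and we treat them in
turn.
Write $y=y_0+\sum_eh_e\,e$ with $y_0\in S_\alpha(DY)$.
By~\eqref{d.extend}, for any anchor $v$ of type $Y$ we shall have
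\[
\la v,y\ra=\la v,y_0\ra+\sum_e(\phi_e+\theta_e)(h_e^\top v).
\]
For some $e$, the morphism $h_e^\top$ has an odd coefficient at some
basic morphism $g$.
Take an anchor $v$ of type $Y$ and of sign opposite to that of $e$,
which has not been used for an earlier pair, and for which
$gv\notin K_e$.
Choose $\theta_e(gv)\in\{0,1\}$ so as to make $\la v,y\ra$ odd, with the
understanding that all values of the functions $\theta_{e'}$ not
assigned by this process are zero.
Later choices involve other anchors, so they do not change
$\la v,y\ra$.

Finally, suppose that $\alpha=\delta$ is a limit ordinal, of kind
$(X,\eps)$.
Call a sequence $(u_n)$ in $U_\delta$ \emph{$\delta$-null} if for each
$y\in F_\delta(DX)$ we have $\la u_n,y\ra=0$ for almost all $n$.
\say{d.admit}{A ray of stage $\delta$ is admitted if and only if its
sequence of terms is $\delta$-null.}
This completes the construction.

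\begin{lemma}\label{L.form}
\textup{(i)} The form vanishes on $\widehat S^+\times\widehat S^+$ and
on $\widehat S^-\times\widehat S^-$.

\textup{(ii)} The form is $\Z$-valued on $F$.

\textup{(iii)} For each $u\in S(X)$ and each cutoff $N$, the function
$i\mapsto\la u,i\ra$ on $I_N(DX)$ is tame.

\textup{(iv)} If $\delta$ has kind $(X,\eps)$ and $y\in F_\delta(DX)$,
then $\la z^\delta_t,y\ra=0$ for all sufficiently long $t\in T$.
\end{lemma}

\begin{proof}
(i) holds at stage $0$, and is preserved because $\rho_e$ vanishes on
elements having the same sign as $e$.

For (ii), note that the elements $a^++a^-$ are orthogonal to one
another by~\eqref{d.xi}, and pair integrally with $S_1$.
So on $F_1$ the form has values in $\Z[1/2]\cap\Z_2=\Z$.
In passing from $F_\alpha$ to $F_{\alpha+1}$, it suffices,
by~\eqref{d.form} and~\eqref{d.natural}, to consider $\la x,y\ra$ where
$x$ is a new generator or a tail of a newly admitted ray.
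If $y$ belongs to $F_\alpha$, this is an integer, by the definition of
$\rho_e$ or by~\eqref{d.admit}.
If $y$ belongs to the submodule generated by the new generators and
tails, it is zero: at successor stages by Lemma~\ref{L.extend}, and at
limit stages by~(i).

For (iii), it suffices by~\eqref{d.form} to show that if $(w_n,q_n)$ is
an admitted ray and $e$ is a generator, then for each morphism $h$ for
which it makes sense, $\la w_n,he\ra=0$ for almost all $n$.
If $e$ has smaller stage than the ray, this follows
from~\eqref{d.admit}.
If the stages are equal, it follows from the definition of the form on
$S_1$, or from~(i).
If $e$ has greater stage, it follows from
$\la w_n,he\ra=\rho_e(h^\top w_n)$ and the tameness of
$\phi_e+\theta_e$.

In (iv), $y$ lies in $F_{\delta_n}(DX)$ for large $n$, and
by~\eqref{d.cohere} its nonzero coordinates with respect to
$N_{\delta|n}$ do not then depend on $n$.
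Only finitely many of them are in $J(DX)$.
Now apply~\eqref{d.data}.
\end{proof}

By taking $\phi_e=1_i$ and $K_e$ large in~\eqref{d.data}, we also see
that the probes read off coordinates:
\say{d.probe}{If $\delta$ has kind $(X,\eps)$, $y\in\Q F_\delta(DX)$ and
$i\in I^{-\eps}_{N_\delta}(DX)$, then $y(i)=\la e,y\ra$ for some probe
$e$ of stage $\delta$.}

\begin{lemma}\label{L.separate}
For each $X$ there is a $\beta<\omega_1$ such that no nonzero element of
$\widehat S(DX)$ is orthogonal to $S_\beta(X)$.
\end{lemma}

\begin{proof}
Let $\beta$ exceed a limit ordinal of kind $(X,+)$ and one of kind
$(X,-)$.
A nonzero element of $\widehat S(DX)$ is a power of $2$ times an element
not divisible by $2$.
So it suffices to show that each $y\in S(DX)-2S(DX)$ has odd pairing
with some element of $S_\beta(X)$.
Delete from $y$ the generators whose coefficients are divisible by $2$,
and let $\alpha$ be the greatest stage of a remaining generator.
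If $\alpha>0$, use~\eqref{d.odd}. If $\alpha=0$, use~\eqref{d.probe},
noting that the generators of stage $0$ belong to every $B_N$.
\end{proof}

\section{Determining the duals and the homomorphisms.}\label{S.main}

We shall treat the two problems together.
Fix an object $X$ and a homomorphism
\[
\varphi:F(X)\to M,\qquad\text{where $M=F(Y)$ for some $Y$, or $M=\Z$.}
\]
Let $\Phi=\Q\,\C(X,Y)$ in the first case, and $\Phi=\{0\}$ in the
second.
Thus $\Phi$ is a countable group of homomorphisms $F(X)\to\Q M$, and two
members of $\Phi$ that agree at a generator of type $X$ are equal.

Give each group its $2$-adic topology.
Then all homomorphisms are continuous, and $S(X)$ is dense in $F(X)$.
For $f\in\Phi$, some nonzero multiple of $\varphi-f$ maps $F(X)$ into
the Hausdorff group $M$, so
\say{d.closed}{the fibers of $\varphi-f$ are closed in $F(X)$.}

The odd primes in the weights are there for the sake of the next lemma,
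which is the classical argument with rank-one groups of incomparable
types.

\begin{lemma}\label{L.types}
Let $\delta$ have kind $(X,\eps)$.
There is a countable set $K\subseteq\Q M$ such that for each admitted
ray $r$ of stage $\delta$, we have $(\varphi-f)(x_r)\in K$ for some
$f\in\Phi$.
\end{lemma}

\begin{proof}
This is trivial if $M=\Z$, so let $M=F(Y)$.
For each admitted ray $r$, let $Q_r$ be the subgroup of $\Q$ generated
by the reciprocals of its weights.
By Lemma~\ref{L.coordinates}, and the fact that distinct branches have
finite intersection,
\[
F(Y)/S(Y)\ \cong\ \bigoplus_r\,\C(X_r,Y)\otimes Q_r,
\]
with $gx_r$ corresponding to $g\otimes1$.

Since $U_\delta$ is countable, we can choose $\alpha>\delta$, and a
countable set $R$ of admitted rays of stages $<\alpha$, so that
$\varphi(U_\delta)$ lies in the group $K_0$ generated by $S_\alpha(Y)$
and the images in $F(Y)$, under morphisms of $\C$, of the tails of the
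rays in $R$.
We have $K_0\cap S(Y)=S_\alpha(Y)$, so there is an exact sequence
\[
0\to S(Y)/S_\alpha(Y)\to F(Y)/K_0\to
\bigoplus_{r\notin R}\C(X_r,Y)\otimes Q_r\to0.
\]
Its left term is free, and is pure in the middle term because the right
term is torsion-free.

Let $r$ be an admitted ray of stage $\delta$, and let $\Pi$ be the
infinite set of odd primes that divide its weights.
For each $p\in\Pi$ we have $x_r\in U_\delta+pF(X)$.
So in $F(Y)/K_0$, the images of $\varphi(x_r)$ and of all $gx_r$
$(g\in\C(X,Y))$ are divisible by every $p\in\Pi$.
If $r'\neq r$, only finitely many members of $\Pi$ divide weights of
$r'$, so no nonzero element of $\C(X_{r'},Y)\otimes Q_{r'}$ is divisible
by all of them.
Hence the image of $\varphi(x_r)$ in the right term has zero component
at each $r'\neq r$.
It follows that for some integer $d>0$ and some $g\in\C(X,Y)$, the image
of $d\varphi(x_r)-gx_r$ lies in the left term.
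There it is divisible by infinitely many primes, so it is zero.
Thus $K=\Q K_0$ has the required property.
\end{proof}

We come to the central step.
For $\delta$ of kind $(X,\eps)$, call a chain of subgroups
$U_\delta\supseteq L_1\supseteq L_2\supseteq\cdots$ \emph{vanishing} if
each $y\in F_\delta(DX)$ is orthogonal to some $L_j$.
Call $\delta$ \emph{good} if for every vanishing chain there exist
$f\in\Phi$ and $j$ with $(\varphi-f)(L_j)=0$.

\begin{lemma}\label{L.good}
For each sign $\eps$, the ordinals of kind $(X,\eps)$ that are not good
form a nonstationary set.
\end{lemma}

\begin{proof}
Suppose that $\delta$ has kind $(X,\eps)$ and is not good, and let
$(L_j)$ be a chain showing this.
We shall recover the set $P_\delta$ from $\varphi$ and a finite amount
of information lying below $\delta$.
We omit the superscripts $\delta$.

For $t\in T$, list the nonzero terms of the sequence
$(w_{t|n}-z_{t|n})_{1\leq n\leq|t|}$ in order.
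Let $T'$ consist of those $t$ for which the $j$-th member of this list
lies in $L_j$, for every $j$.
Thus $T'$ is closed under taking nonempty initial segments, and
by~\eqref{d.w},
\say{d.wait}{if $t\in T'$ or $t$ is empty, then $t^\frown(m,k)\in T'$
for all $m$ and all $k\notin P_\delta$.}
Let $E$ be the set of $\eta\in(\omega\times\omega)^\omega$ all of whose
nonempty finite initial segments lie in $T'$.
It is nonempty and closed in the product topology, so it is a Baire
space.
For $\eta\in E$, the sequence $(z_{\eta|n})$ is $\delta$-null by
Lemma~\ref{L.form}(iv), and the sequence $(w_{\eta|n}-z_{\eta|n})$ is
$\delta$-null because $(L_j)$ is vanishing.
So the ray determined by $\eta$ is admitted. Write $x_\eta\in F(X)$ for
its sum.

The map $\eta\mapsto x_\eta$ is continuous.
By Lemma~\ref{L.types} and~\eqref{d.closed}, $E$ is a countable union of
closed sets of the form $\{\eta\mid(\varphi-f)(x_\eta)=c\}$.
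Hence there exist $s\in T'$, $f\in\Phi$ and $c\in\Q M$ such that
$(\varphi-f)(x_\eta)=c$ for every $\eta\in E$ extending $s$.

Let $t\in T'$ extend or equal $s$, and put
$x_t=\sum_{n\leq|t|}q_{t|n}w_{t|n}$.
If $\eta\in E$ passes through an immediate successor $t'$ of $t$, then
$x_\eta-x_t\in q_{t'}F(X)$.
By~\eqref{d.wait} there are infinitely many such $t'$, and their weights
are divisible by arbitrarily high powers of $2$.
So~\eqref{d.closed} gives $(\varphi-f)(x_t)=c$.
Subtracting consecutive partial sums, we conclude that
\say{d.cone}{$(\varphi-f)(w_t)=0$ for all $t\in T'$ properly extending
$s$.}

Suppose the list attached to $s$ has $j-1$ members.
By the choice of our chain, there is an $m$ with $u_m\in L_j$ and
$(\varphi-f)(u_m)\neq0$.
Appending entries $(0,0)$ to $s$ does not change its list, and
preserves~\eqref{d.cone}.
So we may assume that, for $n=|s|+1$, every tag occurring in $u_m$ has
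stage $<\delta_n$.
Then for every $k\in\omega$ the sequence $t=s^\frown(m,k)$ lies in $T'$,
and $w_t$ is $z_t+u_m$ if $k\in P_\delta$, and $z_t$ if not.
By~\eqref{d.cone},
\begin{equation}\label{d.recover}
P_\delta=\bigl\{\,k\ \big|\
(\varphi-f)\bigl(z(X,\eps,\delta|n,\,s^\frown(m,k))\bigr)\neq0\,\bigr\}.
\end{equation}

Now suppose that there were stationarily many such $\delta$.
There are only countably many possibilities for $(f,s,m)$, so this
triple, and with it $n$, would be constant on a stationary set.
By Fodor's lemma, $\delta|n$ would be constant on a stationary subset.
Then~\eqref{d.recover} would give $P_\gamma=P_\delta$ for some
$\gamma\neq\delta$, a contradiction.
\end{proof}

\begin{corollary}\label{C.local}
For each sign $\eps$ there are uncountably many $\delta$ of kind
$(X,\eps)$ for which there exist $f\in\Phi$,
$y_1,\dots,y_l\in F_\delta(DX)$ and $c_1,\dots,c_l\in\Q M$ with
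\[
\varphi(u)=fu+\la u,y_1\ra\,c_1+\dots+\la u,y_l\ra\,c_l
\qquad(u\in U_\delta).
\]
\end{corollary}

\begin{proof}
We show that every good $\delta$ has this property.
Let $Z_j$ be the group generated by the tags $z^\delta_t$ with
$|t|\geq j$.
By Lemma~\ref{L.form}(iv) these groups form a vanishing chain, so some
$f\in\Phi$ agrees with $\varphi$ on some $Z_j$.
If $(u_n)$ is any $\delta$-null sequence, the groups
$Z_j+\sum_{n\geq j}\Z u_n$ also form a vanishing chain, so some
$f'\in\Phi$ agrees with $\varphi$ on one of them.
Then $f$ and $f'$ agree at a tag, so they are equal.
Thus the single map $\varphi-f$ annihilates almost all terms of every
$\delta$-null sequence.

Now apply Lemma~\ref{L.forest} to $\psi=(\varphi-f)|U_\delta$, with
$I=I^{-\eps}_{N_\delta}(DX)$, $J=I\cap J(DX)$ and
$\tilde u(i)=\la u,i\ra$.
The group $H$ is the projection of $F_\delta(DX)$ described
in~\eqref{d.project}.
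By Lemma~\ref{L.form}(iii), each $\tilde u$ is tame. By
Lemma~\ref{L.form}(i) and continuity, its value at the projection of
$y\in F_\delta(DX)$ is $\la u,y\ra$.
So $(\tilde u_n)$ is null exactly when $(u_n)$ is $\delta$-null.
Finally, the probes of stage $\delta$ give~\eqref{d.approx}.
\end{proof}

It remains to assemble these local descriptions.

\begin{lemma}\label{L.dual}
The map $y\mapsto\la\ \cdot\ ,y\ra$ is an isomorphism
$F(DX)\to F(X)^*$.
\end{lemma}

\begin{proof}
The map is defined by Lemma~\ref{L.form}(ii), and injective by
Lemma~\ref{L.separate}.
Let $\varphi\in F(X)^*$, and let $\pi^\pm$ be the projections of
$\widehat S$ onto $\widehat S^\pm$.

Fix a sign $\eps$.
By Corollary~\ref{C.local}, for uncountably many $\delta$ of kind
$(X,\eps)$ there is a $y_\delta\in\Q F(DX)$ that represents $\varphi$ on
$U_\delta$.
If $\gamma$ and $\delta$ are two of these ordinals, both greater than
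the $\beta$ of Lemma~\ref{L.separate}, then
$\pi^{-\eps}(y_\gamma-y_\delta)$ is orthogonal to both $S^+_\beta(X)$
and $S^-_\beta(X)$, so it is zero.
The common value of the elements $\pi^{-\eps}y_\delta$ $(\delta>\beta)$
therefore represents $\varphi$ on all of $S^\eps(X)$, and is orthogonal
to $S^{-\eps}(X)$.
Adding the two elements obtained in this way, we get an element
\[
y\in\pi^+\Q F(DX)+\pi^-\Q F(DX)
\]
that represents $\varphi$ on $S(X)$, and so, by continuity, on $F(X)$.

Only the rays of stage $0$ involve both signs. Hence $y=y'+b^-$ with
$y'\in\Q F(DX)$ and $b\in\Q A(DX)$.
For every $a\in A(X)$, \eqref{d.xi} gives
\[
\varphi(a^++a^-)=\la a^++a^-,\,y'\ra+\xi\,[a,b].
\]
Since $\xi$ is irrational, $[a,b]=0$. So $b=0$ by~\eqref{d.A}, and
$y\in\Q F(DX)$.

To remove the denominators, take $\delta$ of kind $(X,+)$ with
$y\in\Q F_\delta(DX)$.
By~\eqref{d.probe}, the coordinates of $y$ in $I^-_{N_\delta}(DX)$ are
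values of $\varphi$, so they are integers.
By~\eqref{d.project} and~\eqref{d.pure}, some $y_1\in F_\delta(DX)$ has
the same coordinates there; that is, $\pi^-(y-y_1)=0$.
Now take $\gamma>\delta$ of kind $(X,-)$.
Since $y-y_1$ pairs integrally with $F(X)$, \eqref{d.probe} shows that
all its coordinates in $I_{N_\gamma}(DX)$ are integers.
By~\eqref{d.pure} it lies in $F(DX)$, and hence so does $y$.
\end{proof}

\begin{lemma}\label{L.hom}
Each homomorphism $\varphi:F(X)\to F(Y)$ differs by a homomorphism of
finite rank from $F(f)$, for a unique $f\in\C(X,Y)$.
\end{lemma}

\begin{proof}
If $f\neq0$, then $F(f)$ takes the anchors of type $X$ to infinitely
many linearly independent elements. This gives uniqueness.

Fix a sign $\eps$.
Uncountably many of the ordinals in Corollary~\ref{C.local} give the
same $f=f^\eps$ and the same $l$.
The corresponding groups $U_\delta$ form a chain with union $S^\eps(X)$,
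so $(\varphi-f^\eps)(S^\eps(X))$ has rank at most $l$.
Choose an integer $d>0$ such that $g^\pm=df^\pm$ lie in $\C(X,Y)$, and
consider
\[
\chi=d\varphi-g^+\pi^+-g^-\pi^-\ :\ F(X)\to\widehat S(Y).
\]
The group $K=\chi(S(X))\subseteq F(Y)$ has finite rank.
So it lies in some $F_\alpha(Y)$, and being a subgroup of finite rank of
a power of $\Z$, it is finitely generated.
Hence $\Z_2K$ is compact, and by continuity $\chi(F(X))\subseteq\Z_2K$.

Let $a$ be a generator of $A$ of type $X$.
Enlarge $\alpha$ so that $F_\alpha(Y)$ also contains $\varphi(a^++a^-)$
and the images under $\varphi$ of the anchors of type $X$. Fix a cutoff
on $\alpha$, and use the resulting coordinates.
Evaluating $\chi$ at $a^++a^-$ shows that
\[
y=g^+a^++g^-a^-\ \in\ \Z_2F_\alpha(Y).
\]
For any $y\in\Z_2F_\alpha(Y)$, the ratio $y(i)/q_i$ is eventually
constant along each branch.
But along the branch $\{ha^{(n)}\mid n\in\omega\}$, where $h:X\to Y$ is
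basic, this ratio alternates between the coefficients of $h$ in $g^+$
and in $g^-$.
So $g^+$ and $g^-$ are the same morphism $g$.

Thus $\chi=d\varphi-g$ takes values in $F(Y)\cap\Z_2K$.
This group is contained in $\Q K$, because a rational vector that is a
$2$-adic linear combination of finitely many rational vectors is a
rational linear combination of them.
So $\chi$ has finite rank.

Finally, $K$ involves only finitely many coordinates in $J(Y)$.
Choose an anchor $v$ of type $X$ such that $K$ involves none of the
coordinates $hv$.
Comparing these coordinates in $gv=d\varphi(v)-\chi(v)$ shows that
$g=df$ for some $f\in\C(X,Y)$.
Then $\varphi-F(f)$ has finite rank.
\end{proof}

\begin{theorem}\label{T.main}
Let $\C$ be a category with duality, having countably many objects and
morphisms, such that every group $\C(X,Y)$ is free abelian.
Then there is a faithful additive functor $F$ from $\C$ to torsion-free
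abelian groups with the following properties.

\textup{(i)} There is a natural isomorphism $F(DX)\cong F(X)^*$, under
which $F(\sigma_X)$ becomes the evaluation map $F(X)\to F(X)^{**}$.

\textup{(ii)} For all $X$ and $Y$, identifying $\C(X,Y)$ with its image,
\[
\Hom(F(X),F(Y))=\C(X,Y)\oplus\Fin(F(X),F(Y)).
\]

\textup{(iii)} Every $F(DX)$ embeds in $\Z^\omega$. If $D$ is faithful,
so does every $F(X)$.
\end{theorem}

\begin{proof}
(i) follows from Lemma~\ref{L.dual} and~\eqref{d.natural}, while (ii)
and faithfulness follow from Lemma~\ref{L.hom}.
By Lemma~\ref{L.separate}, $F(DX)$ embeds in the dual of the countable
free group $S_\beta(X)$, and so in $\Z^\omega$.

Each element of $F(X)$ is a convergent sum $\sum_{b\in B_N}g_b\,b$, for
some cutoff $N$, with uniquely determined morphisms $g_b$ of $\C$.
If $D$ is faithful, then by~\eqref{d.sigma}, $g_b\neq0$ implies
$\sigma_Xg_b\neq0$.
So $F(\sigma_X)$ embeds $F(X)$ in $F(DDX)$.
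\end{proof}

For realization by subgroups of $\Z^\omega$, the hypotheses on a
countable $\C$ cannot be weakened.
If $G,H\subseteq\Z^\omega$, then $\Hom(G,H)$ embeds in a power of $\Z$,
so its countable subgroups are free \cite{Specker}; and every nonzero
homomorphism $G\to H$ has nonzero dual.

\section{Some groups with unusual duals.}\label{S.examples}

Homomorphisms of finite rank form an ideal.
So by Theorem~\ref{T.main}(ii), passing to homomorphisms modulo this
ideal recovers $\C$, including its composition.

\begin{corollary}\label{C.ring}
Let $R$ be a countable ring with free additive group and with an
involution $r\mapsto r^\dagger$, and let $m\geq1$.
Then there is a group $G\subseteq\Z^\omega$ such that
\[
\End(G)=R\oplus\Fin(G,G),\qquad G^*\cong G^m,
\]
where the dual of $r\in R$ acts on $G^m$ as $r^\dagger$ in each
coordinate.
For $m=1$ the group $G$ is reflexive.
\end{corollary}

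\begin{proof}
Let the objects of $\C$ be the positive integers, and the morphisms
$k\to l$ the $l\times k$ matrices over $R$.
Write $g^\dagger$ for the conjugate transpose of a matrix $g$.
Put $Dk=mk$, and let $Dg$ be the block diagonal matrix with $m$ blocks
$g^\dagger$.
A morphism $f:l\to Dk$ is a column of $m$ blocks $f_i$; let $f^\top$ be
the column of the blocks $f_i^\dagger$.
The identity $(g^\dagger f_ih)^\dagger=h^\dagger f_i^\dagger g$ shows
that this is a category with duality, and $D$ is faithful.
Take $G=F(1)$. Since $F$ is additive, $F(k)\cong G^k$.
When $m=1$, $\sigma_1$ is the identity.
\end{proof}

A ring $R$ with no involution can be handled by using
$R\times R^{\mathrm{op}}$, with $m=1$, and passing to the summand
$(1,0)G$.
So every countable ring with free additive group is, modulo maps of
finite rank, the endomorphism ring of a reflexive subgroup of
$\Z^\omega$.

\begin{corollary}\label{C.hierarchy}
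There is a group $G\subseteq\Z^\omega$ with $G^*\cong G\oplus G$ such
that, for $k,n\geq1$, the group $G^k$ is isomorphic to the $n$-th dual
of some abelian group if and only if $2^n$ divides $k$.

In particular, $G$ is a direct summand of a dual group but is not a dual
group, and $G^{*n}$ is an $n$-th dual but not an $(n+1)$-st dual.
\end{corollary}

\begin{proof}
Take $R=\Z$ and $m=2$ in Corollary~\ref{C.ring}.
Since $(G^j)^{*n}\cong G^{2^nj}$, the condition is sufficient.

For any abelian group $B$, let $d(B)$ and $d'(B)$ be the torsion-free
ranks of $\Hom(G,B)/\Fin(G,B)$ and $\Hom(B,G)/\Fin(B,G)$.
Homomorphisms $G\to B^*$ and homomorphisms $B\to G^*\cong G^2$ both
correspond to biadditive maps $G\times B\to\Z$, and corresponding
homomorphisms are of finite rank together. Hence
\begin{equation}\label{d.double}
d(B^*)=2\,d'(B).
\end{equation}
If $B$ is a direct summand of some $G^j$, the projection onto it is,
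modulo maps of finite rank, an idempotent integer matrix. Then $d(B)$
and $d'(B)$ both equal the rank of that matrix.

Now suppose $G^k\cong B^{*n}$, with no restriction on $B$.
Every dual group is a direct summand of its double dual. So each of
$B^*,\dots,B^{*n}$ is a summand of $B^{*n}\cong G^k$ or of
$B^{*(n+1)}\cong G^{2k}$, and $d$ and $d'$ agree on it.
Applying~\eqref{d.double} $n$ times gives $k=d(B^{*n})=2^nd'(B)$.
\end{proof}

The next proof follows Corner \cite{Corner2} in using rings of Leavitt's
type to impose isomorphisms among groups.

\begin{corollary}\label{C.patterns}
Let $V$ be a countable set and $s:V\to V$ any map.
Then there are pairwise nonisomorphic groups $G_v\subseteq\Z^\omega$
$(v\in V)$ with $G_v^*\cong G_{s(v)}$ for all $v$.
\end{corollary}

\begin{proof}
Let $L$ be the ring, not necessarily unital, presented by orthogonal
idempotents $p_v$ $(v\in V)$ and elements
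$x_{v,i}\in p_{s(v)}Lp_v$, $x_{v,i}^\dagger\in p_vLp_{s(v)}$
$(i=1,2,3)$, subject to
\[
x_{v,i}^\dagger x_{v,i}=p_v,\qquad
x_{v,i}^\dagger x_{v,j}=0\ \ (i\neq j),\qquad
\sum_ix_{v,i}x_{v,i}^\dagger=p_{s(v)}.
\]
This is the Leavitt path algebra over $\Z$ of a separated graph, in the
sense of Ara and Goodearl. We use two of their results.
The additive group of $L$ is free
\cite[Corollary~2.8 and Remark~2.9]{AG}.
The commutative monoid of equivalence classes of idempotent matrices
over $\Q L$ is presented by the generators $[p_v]$ and the relations
$[p_{s(v)}]=3[p_v]$ (\cite[Theorem~4.3]{AG}, which rests on
\cite{Bergman2}).

Apply Corollary~\ref{C.ring}, with $m=3$, to the ring $R=\Z\oplus L$
obtained by adjoining a unit, under the involution that fixes each $p_v$
and exchanges $x_{v,i}$ with $x_{v,i}^\dagger$.
Put $G_v=p_vG$. Then $G_v^*\cong G_v^3\cong G_{s(v)}$.

If $G_v\cong G_w$, then $p_v$ and $p_w$ are equivalent idempotents of
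$\End(G)$, hence of $R$, and hence of $\Q L$.
So in the free abelian group on $V$ there is a relation
\[
v-w=\sum_un_u\,(3u-s(u))\qquad(n_u\in\Z).
\]
Summing the coefficients gives $\sum n_u=0$.
Summing their absolute values gives $2\geq3\sum|n_u|-\sum|n_u|$, so that
$\sum|n_u|\leq1$.
Hence all $n_u$ are zero, and $v=w$.
\end{proof}

With $V=\Z$ and $s(n)=n+1$ we get the chains of Eklof and Mekler, and
indeed chains of pairwise nonisomorphic groups.
With $V$ finite, we see that the sequence $G,\,G^*,\,G^{**},\dots$ can
become periodic up to isomorphism at any prescribed point, with any
prescribed least period.

\section{How much further can one go?}\label{S.further}

The countability of $\C$ was used in several places, notably to make the
forests countable and to apply the Baire category theorem.

\begin{question}
Do parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{T.main} hold for
every small category with duality whose morphism groups are free?
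\end{question}

One should not expect to prescribe the cardinalities of the groups as
well.
G\"obel and Shelah \cite[Theorem~1.1]{GS.MA} show that if $\kappa$ is
supercompact, then every dual group of cardinality at least $\kappa$ has
direct summands of arbitrarily large cardinalities below $\kappa$.
Such a group cannot have endomorphism ring $\Z\oplus\Fin(G,G)$.

In another direction, the group of \cite{Bergman} has an explicit
description, while ours depend on choices made along $\omega_1$.

\begin{question}
Can the group $G$ of Corollary~\ref{C.hierarchy} be taken to be a Borel
subgroup of $\Z^\omega$?
\end{question}

\end{document}
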